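\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{nt}[thm]{Notation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[An asymptotic analogue of Hilbert's 1888 theorem]{An asymptotic analogue of Hilbert's 1888 theorem, and sums of squares after a power substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive polynomials, sums of squares, power substitutions, symmetric forms}
\subjclass[2020]{11E76, 11E25, 14P99, 41A10}

\begin{document}

\begin{abstract}
Hilbert showed in 1888 that in $n\geq3$ variables there are nonnegative forms of every degree $2d\geq6$ which are not sums of squares. We prove that the two cones nevertheless approach each other as $d$ grows. Let $\varepsilon(n,2d)$ be the least $\varepsilon$ such that every nonnegative form whose coefficients have $\ell^1$-norm one becomes a sum of squares, \emph{of the same degree}, on adding $\varepsilon\sum x_i^{2d}$. Then $\varepsilon(n,2d)\to0$ for each $n$, and $\varepsilon(n,2d)=(\log d)^{-4+o(1)}$ for $n\geq4$. This yields a Positivstellensatz without denominators: if $f$ is positive definite, then $f(x_1^k,\ldots,x_n^k)$ is a sum of squares for all large $k$. For forms with finitely many zeros, none on a coordinate hyperplane, the only obstruction to such a representation is local.
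\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal P_{n,2d}$ for the cone of \textit{positive semidefinite} (psd) real forms of degree $2d$ in $n\geq2$ variables, and $\Sigma_{n,2d}$ for its subcone of \textit{sums of squares} (sos). D. Hilbert \cite{Hil} proved in 1888 that these cones agree precisely for $n=2$, for $d=1$ and for $(n,2d)=(3,4)$. The list is the same for symmetric forms, by work of M. D. Choi and T. Y. Lam \cite{CL} completed by C. Goel, S. Kuhlmann and B. Reznick \cite{GKR}. G. Blekherman \cite{Ble} showed that for fixed $d\geq2$ the cones move far apart in volume as $n$ grows.

The classical ways of closing the gap raise the degree. E. Artin \cite{Art} and Reznick \cite{Rez95} use denominators. C. Berg, J. P. R. Christensen and P. Ressel \cite{BeCR} showed that a psd polynomial is a limit of sums of squares in the norm
\[
\Big\|\sum c_ax^a\Big\|=\sum|c_a|.
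\]
J. B. Lasserre \cite{Las}, and Lasserre and T. Netzer \cite{LN}, made this explicit by adding a small perturbation whose degree grows with the accuracy. Here we keep the degree. Put $F_m=x_1^m+\cdots+x_n^m$ and
\[
\varepsilon(n,2d)=\min\{\varepsilon\geq0:\ f+\varepsilon\|f\|F_{2d}\in\Sigma_{n,2d}\ \text{ for all } f\in\mathcal P_{n,2d}\}.
\]
Hilbert's theorem tells us when this number is zero. The problem of finding its size will be called $(\mathcal Q_1)$. Our main result, Theorem \ref{main}, is that $\varepsilon(n,2d)\to0$ as $d\to\infty$ for every $n$, and that
\begin{equation}\label{eq:rate}
\varepsilon(n,2d)=(\log d)^{-4+o(1)}\qquad\text{for every } n\geq4 .
\end{equation}
For $n=3$ we only place the exponent between $-6$ and $-4$. The norm depends on the coordinates, and (\ref{eq:rate}) says most about forms with little cancellation among their terms. It makes no assertion about volumes.

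The \textit{power substitution} $f(x^k):=f(x_1^k,\ldots,x_n^k)$ raises the degree and preserves the norm. For odd $k$, an sos representation of $f(x^k)$ certifies that $f$ is psd, using roots of the variables in place of denominators. The problem of deciding which forms have such a certificate will be called $(\mathcal Q_2)$. Power substitutions were studied by Reznick \cite{Rez89} and by V. Powers and Reznick \cite{PR}. They turn the Motzkin form into a sum of squares, but never the Horn form. M. Bodirsky, M. Kummer and A. Thom \cite{BKT} proved that the psd polynomials with a given support form a spectrahedral shadow exactly when a single $k$ works for all of them.

We show that every positive definite form has such a certificate, with an essentially optimal bound on $\log k$ for $n\geq4$ (Theorem \ref{pd}). We then answer $(\mathcal Q_2)$ for forms with finitely many zeros, none on a coordinate hyperplane (Theorem \ref{lg}). For forms in general coordinates this gives the following chart (Theorem \ref{chart}):

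\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
deg $\setminus$ var & 2 & 3 & 4 & 5 & 6 & $\ldots$\\ \hline
2 & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\ldots$\\ \hline
4 & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\times$ & $\times$ & $\ldots$\\ \hline
6 & $\checkmark$ & $\checkmark$ & $\times$ & $\times$ & $\times$ & $\ldots$\\ \hline
8 & $\checkmark$ & $\checkmark$ & $\times$ & $\times$ & $\times$ & $\ldots$\\ \hline
$\vdots$ & $\vdots$ & $\vdots$ & $\vdots$ & $\vdots$ & $\vdots$ & $\ddots$\\ \hline
\end{tabular}
\end{center}

\noindent Here $\checkmark$ means that every psd form has a certificate. For the symmetric quartics of \cite{GKR}, the answer depends on the parity of $n$ (Theorem \ref{sym}).

\section{Asymptotic analogue of Hilbert's 1888 Theorem}

The answer to $(\mathcal Q_1)$ is as follows.

\begin{thm}\label{main}
Let $n\geq3$ and $\gamma>0$. Put $e=3$ if $n=3$, and $e=2$ if $n\geq4$. There are constants $c=c(n)>0$ and $C=C(n,\gamma)$ such that
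\[
c\,(\log d)^{-2e}\leq\varepsilon(n,2d)\leq C\,(\log d)^{-4+\gamma}\qquad\text{for all } d\geq e .
\]
\end{thm}

For the upper bound we split $f$ into almost psd pieces, each divisible by a high power of one variable. Dehomogenizing in that variable lowers the degree of the piece. We spend the spare degree on a polynomial partition of unity, which reduces the problem to cubic Taylor polynomials. The use of products of positive univariate kernels is borrowed from the polynomial kernel method; see \cite{FF,LS}.

\begin{nt}\label{order}
Write $h\preceq g$ if both $g+h$ and $g-h$ are sos. We shall use three facts.
\begin{enumerate}
\item[(a)] Such relations can be added and multiplied. For products, use
\[
2(g_1g_2\pm h_1h_2)=(g_1+h_1)(g_2\pm h_2)+(g_1-h_1)(g_2\mp h_2).
\]
\item[(b)] In one variable, $h\preceq g$ if and only if $|h|\leq g$ on $\R$.
\item[(c)] $x^a\preceq F_{2d}$ whenever $|a|=2d$. This follows from the theorem of A. Hurwitz \cite{Hur} that $\sum_i a_ix_i^{2d}-2d\,x^a$ is sos.
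\end{enumerate}
We put $\br t=\max(1,|t|)$. The letters $c,C$ denote positive constants, independent of the degree, which may change from line to line.
\end{nt}

The exponent $4$ comes from the next lemma, a finite-dimensional relative of the decomposition of C. Fefferman and D. H. Phong \cite{FP}.

\begin{lem}\label{cubic}
Let $p\in\R[w_1,\ldots,w_q]$ have degree at most $3$, and suppose that $p+|w|^4\geq0$ on $\R^q$. Then $p+C|w|^4$ is sos, where $C$ depends only on $q$.
\end{lem}

\begin{proof}
By duality it suffices to prove $\mathcal L(p)\geq-C\mathcal L(|w|^4)$ for each linear functional $\mathcal L$ on polynomials of degree at most $4$ which is positive on nonzero squares. The hypothesis is preserved by $p(w)\mapsto\lambda^{-4}p(\lambda w)$, so we may assume $\mathcal L(1)=\mathcal L(|w|^4)=1$. It is then enough to find a probability measure $\nu$ which agrees with $\mathcal L$ in degrees at most $3$ and has $\int|w|^4d\nu\leq C$.

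All moments of $\mathcal L$ are bounded by a constant. After a bounded translation and a rotation, $\mathcal L$ has mean zero and covariance $\operatorname{diag}(\sigma_1^2,\ldots,\sigma_q^2)$, where $1\geq\sigma_1\geq\cdots\geq\sigma_q>0$. By Cauchy--Schwarz, $|\mathcal L(w_iw_jw_k)|\leq C\sigma_k$ for $i\leq j\leq k$.

Fix such a triple. For every sufficiently small $|\theta|$ there is a probability measure on $[-1,1]^q$ with mean zero, for which $w_iw_jw_k$ has integral $\theta$ and every other cubic monomial has integral zero: perturb the uniform density by a polynomial. Stretch the $l$-th coordinate by $a_l$ and multiply the measure by $\mu$, where
\[
a_l=K\min(\sigma_l\sigma_j^{-2},\sigma_j^{-1}),\qquad \mu=K^{-5/2}\sigma_j^4 .
\]
Then
\[
\mu a_ia_ja_k=K^{1/2}\sigma_k,\qquad \mu a_l^2\leq K^{-1/2}\sigma_l^2,\qquad \mu a_l^4\leq K^{3/2}.
\]
Take $K$ large in terms of $q$. We can then choose $\theta$ to reproduce $\mathcal L(w_iw_jw_k)$. The sum of these measures over all triples has the right cubic moments, bounded fourth moments, mass at most $1/2$, and second moment matrix at most $\operatorname{diag}(\sigma_l^2)$. A multiple of a centred Gaussian supplies the missing mass and second moments.
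\end{proof}

The logarithm comes from the following lemma. It says that a polynomial of degree $j$ which is $O(\br t^j)$ can have a peak of width about $1/(j\log j)$ at $t=1$. The proof is the Blaschke product argument familiar from M\"untz approximation (cf.\ \cite[Chapter 4]{BE}).

\begin{lem}\label{peak}
Let $j\geq20$ be even and $0<h\leq1$. Put $\Gamma(t)=\exp(-(j\log t)^2/2h^2)$ for $t>0$, and $\Gamma(t)=0$ for $t\leq0$. There is a psd polynomial $B$ of degree at most $j$ with
\[
|B(t)-\Gamma(t)|\leq4\big(e^{-\sqrt j/15}+e^{-(h\log j)^2/80}\big)(1+t^j)\qquad(t\in\R).
\]
\end{lem}

\begin{proof}
Fix a parity, and let $E$ consist of the numbers $i/j\in[\frac14,\frac34]$ with $i$ an integer of that parity. Then $|E|\geq j/5$. The function
\[
\beta(z)=\prod_{\lambda\in E}\frac{\sin\frac\pi2(z-\lambda)}{\sin\frac\pi2(z+\lambda)}
\]
is holomorphic on the strip $0\leq\operatorname{Re}z\leq1$. Its zeros there are the points of $E$ and are simple, and it has modulus one on the boundary and at infinity. For $z=\frac12+i\tau$,
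\[
|\beta(z)|=\prod_{\lambda\in E}\Big(\frac{\cosh\pi\tau-\sin\pi\lambda}{\cosh\pi\tau+\sin\pi\lambda}\Big)^{1/2}\leq\exp\big(-je^{-\pi|\tau|}/15\big).
\]
For real $v$, apply the residue theorem on the strip to
\[
\zeta\mapsto\frac{e^{\zeta v+(\zeta-z)^2}\beta(z)}{(\zeta-z)\beta(\zeta)} .
\]
We obtain coefficients $c_\lambda(z)$, independent of $v$ and bounded and continuous in $\tau$, with
\[
\Big|e^{zv}-\sum_{\lambda\in E}c_\lambda(z)e^{\lambda v}\Big|\leq|\beta(z)|(1+e^v).
\]
Now $e^{-v^2/2h^2}=\frac h{\sqrt{2\pi}}\int_\R e^{h^2z^2/2}e^{zv}d\tau$. Integrate the last estimate against this density, splitting the integral at $|\tau|=(\log j)/2\pi$. Take real parts and put $v=j\log t$. This gives a polynomial of the chosen parity and of degree at most $j$ which, for $t>0$, differs from $\Gamma$ by at most $\kappa(1+t^j)$, where
\[
\kappa=2\big(e^{-\sqrt j/15}+e^{-(h\log j)^2/80}\big).
\]
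The average of the even and the odd polynomial satisfies the same estimate on all of $\R$. Add $\kappa(1+t^j)$ to it.
\end{proof}

\begin{nt}
Fix $0<\eta<1/12$. Let $D=2d$ be large in terms of $n$ and $\eta$, on which constants may now depend. Put
\[
L=\log D,\quad \Lambda=L^\eta,\quad \rho=\Lambda^{12}/L,\quad M=D/\Lambda,\quad J=D/\Lambda^8,\quad T=L^{4/M}.
\]
For $|y|\leq T$ put
\[
\ell_y=\max(1-|y|,1/D),\qquad I_y=[y-\rho\ell_y,\,y+\rho\ell_y],\qquad j_y=\lfloor\min(1/\ell_y,J)\rfloor .
\]
Then $\frac12\Lambda^{-8}\leq j_y\ell_y\leq1$. If $|y|\geq\frac12$ then $|y|^{-j_y}\leq4$, and if $|y|<\frac12$ then $j_y=1$.
\end{nt}

\begin{lem}\label{partition}
There are a set $Y\subset[-T,T]$ with $|Y|\leq L^3$ and psd polynomials $q_y(t)$, $y\in Y$, such that
\begin{enumerate}
\item[(a)] $|1-\sum_yq_y|\leq e^{-\Lambda^2}$ on $[-T,T]$;
\item[(b)] $\sum_yq_y\leq1$ on $\bigcup_yI_y$;
\item[(c)] $q_y(t)\leq e^{-\Lambda^2}\br t^{M/2}$ for $t\notin I_y$.
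\end{enumerate}
\end{lem}

\begin{proof}
We first find, for each $|y|\leq T$, a polynomial $B_y$ with $0\leq B_y\leq C\br t^{2J}$ on $\R$ and
\begin{equation}\label{eq:bump}
B_y\geq\tfrac12\ \text{ if } |t-y|\leq\Lambda^{-3}\rho\ell_y,\qquad B_y\leq e^{-\Lambda^3}\br t^{2J}\ \text{ if } t\notin I_y .
\end{equation}

If $\ell_y\geq D^{-1/4}$, take $B_y=(1-(t-y)^2/16)^{2s}$ with $s=\lceil(\Lambda^2/\rho\ell_y)^2\rceil$, so that $4s\leq2J$. This polynomial is at most $\exp(-s(t-y)^2/8)$ for $|t-y|\leq4$, and at most $9^{-2s}t^{4s}$ elsewhere. These bounds and Bernoulli's inequality give (\ref{eq:bump}).

If $\ell_y<D^{-1/4}$, then $j_y\geq D^{1/5}$ and $|y|$ is close to $1$. Take $B_y(t)=B(t/y)$, with $B$ from Lemma \ref{peak} for $j=2j_y$ and $h=j_y\ell_y\rho/\Lambda^2$. Since $h\log j\geq\Lambda^2/10$, the error in that lemma is at most $e^{-c\Lambda^4}\br t^{2J}$. Moreover, for $t/y>0$ the quantity $|j\log(t/y)|$ is at least $h\Lambda^2$ when $t\notin I_y$, and at most $4h/\Lambda$ when $|t-y|\leq\Lambda^{-3}\rho\ell_y$. So (\ref{eq:bump}) holds again.

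Form $Y$ by starting at $-T$ and taking steps $y\mapsto y+\Lambda^{-3}\rho\ell_y$. Since $\ell_y$ is $1$-Lipschitz and $\int_{-T}^Tdy/\ell_y=O(L)$, we have $|Y|\leq L^3$, and each point lies in $O(\Lambda^3)$ of the intervals $I_y$. Hence $S=\sum_yB_y$ satisfies $S\geq\frac12$ on $[-T,T]$, and $S\leq\Lambda^4$ for $|t|\leq e^{1/J}$. The latter range contains every $I_y$. Put $r=\lceil\Lambda^6\rceil$ and
\[
q_y=\Lambda^{-4}B_y\sum_{i=0}^{2r}(1-S/\Lambda^4)^i,\qquad\text{so that}\qquad\sum_yq_y=1-(1-S/\Lambda^4)^{2r+1}.
\]
Each $q_y$ is psd, and (a) and (b) follow, as does (c) for $|t|\leq e^{1/J}$.

For $|t|>e^{1/J}$ we have $M\log|t|\geq\Lambda^7$ and $q_y\leq(L^4|t|^{2J})^{2r+2}$. Therefore
\[
\log q_y\leq C\Lambda^6\log L+C\Lambda^{-1}M\log|t|\leq-\Lambda^2+\tfrac12M\log|t| .\qedhere
\]
\end{proof}

Near $y\in Y$ we use the polynomial coordinate $s_y$, with local inverse $\theta_y$:
\[
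s_y(t)=\frac y{j_y\ell_y}\Big(\Big(\frac ty\Big)^{j_y}-1\Big),\qquad\theta_y(w)=y\Big(1+\frac{j_y\ell_yw}y\Big)^{1/j_y}.
\]
For $j_y=1$ these mean $(t-y)/\ell_y$ and $y+\ell_yw$. On $I_y$ we have $|s_y|\leq C\rho$ and $\theta_y(s_y(t))=t$, and on $\R$ we have $|s_y|\leq C\Lambda^8\br t^J$. On the complex disc $|w|\leq\frac14$ the function $\theta_y$ is holomorphic and $|\theta_y-y|\leq\ell_y$. Hence
\begin{equation}\label{eq:hol}
|\theta_y(w)^b|\leq3\br y^b\qquad(|w|\leq\tfrac14,\ 0\leq b\leq D).
\end{equation}
Let $P_{y,b}$ be the cubic Taylor polynomial of $\theta_y^b$ at $0$, and define
\[
\tau_b=\sum_yq_yP_{y,b}(s_y),\qquad\omega_b=\sum_yq_y\br y^b,\qquad\xi_b=\sum_yq_y\br y^b(s_y^4+s_y^{4n}).
\]

\begin{lem}\label{one}
For integers $0\leq b\leq D$ and all real $t$,
\[
|\tau_b-t^b|\leq C\rho^4\br t^{b+M},\qquad0\leq\omega_b\leq C\br t^{b+M},\qquad0\leq\xi_b\leq C\rho^4\br t^{b+M}.
\]
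\end{lem}

\begin{proof}
Write
\[
\tau_b-t^b=\sum_yq_y\big(P_{y,b}(s_y)-t^b\big)+\Big(\sum_yq_y-1\Big)t^b .
\]
The last term is within the stated bound by Lemma \ref{partition}, since $\br t^M\geq L^4$ for $|t|\geq T$.

If $t\in I_y$, then $\br y^b\leq3\br t^b$, and (\ref{eq:hol}) gives $|P_{y,b}(s_y)-t^b|\leq C\rho^4\br t^b$. By Lemma \ref{partition}(b), these $y$ contribute no more than the stated bounds to the three sums. Since $\br y^b\leq T^D=L^{4\Lambda}$, Lemma \ref{partition}(c) shows that the remaining $y$ contribute at most
\[
CL^3e^{-\Lambda^2}L^{4\Lambda}\Lambda^{32n}\br t^{b+M/2+4nJ}\leq\rho^4\br t^{b+M}.\qedhere
\]
\end{proof}

\begin{prop}\label{room}
Let $m\geq n(M+2)$ be even and let $g\in\mathcal P_{n,D-m}$. Then $x_j^mg+C\rho^4\|g\|F_D$ is sos for each $j$.
\end{prop}

\begin{proof}
Take $j=n$, set $x_n=1$, and write $g=\sum_bc_bt^b$ with $t=(t_1,\ldots,t_{n-1})$. For $y\in Y^{n-1}$ put $A_y=\sum_b|c_b|\prod_i\br{y_i}^{b_i}$. By (\ref{eq:hol}), the function
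\[
g\big(\theta_{y_1}(w_1),\ldots,\theta_{y_{n-1}}(w_{n-1})\big)
\]
is holomorphic and bounded by $CA_y$ on the polydisc of radius $\frac14$. It is nonnegative at the real points of the polydisc. So its cubic Taylor polynomial becomes psd on $\R^{n-1}$ when $CA_y|w|^4$ is added. By Lemma \ref{cubic} it becomes sos for a larger $C$.

The polynomial $\sum_bc_b\prod_iP_{y_i,b_i}(w_i)$ differs from this Taylor polynomial by monomials of degrees between $4$ and $3(n-1)$, with coefficients $O(A_y)$. Each such monomial is $\preceq C\sum_i(w_i^4+w_i^{4n})$ by Notation \ref{order}; in odd degree, first use $2uv\preceq u^2+v^2$. Hence
\[
\sum_bc_b\prod_iP_{y_i,b_i}(w_i)+CA_y\sum_i(w_i^4+w_i^{4n})
\]
is sos. Substitute $w_i=s_{y_i}(t_i)$, multiply by the sos polynomial $\prod_iq_{y_i}(t_i)$, and sum over $y$. We find that
\begin{equation}\label{eq:sum}
\sum_bc_b\prod_i\tau_{b_i}(t_i)+C\sum_b|c_b|\sum_i\xi_{b_i}(t_i)\prod_{l\neq i}\omega_{b_l}(t_l)\quad\text{is sos.}
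\end{equation}

Let $b_i'$ be the least even integer $\geq b_i+M$, and put $U_b=\prod_i(1+t_i^{b_i'})$. By Lemma \ref{one} and Notation \ref{order}(a),(b),
\[
\prod_i\tau_{b_i}(t_i)-t^b\preceq C\rho^4U_b,\qquad\xi_{b_i}(t_i)\prod_{l\neq i}\omega_{b_l}(t_l)\preceq C\rho^4U_b .
\]
The degree of $U_b$ is at most $D-m+n(M+2)\leq D$, so $U_b\preceq2^nF_D(t,1)$. Together with (\ref{eq:sum}), this shows that $g+C\rho^4\|g\|F_D(t,1)$ is sos. Now homogenize to degree $D$.
\end{proof}

It remains to split an arbitrary psd form into pieces of this kind.

\begin{lem}\label{split}
Let $N\geq1$ be an integer, and let $m>0$ be even with $2n^2Nm\leq D$. Every $f\in\mathcal P_{n,D}$ with $\|f\|=1$ can be written as $f=\sum_jx_j^mf_j$, where $\|f_j\|\leq C$ and $f_j+C(m/D)^NF_{D-m}$ is psd. Here $C$ depends only on $n$ and $N$.
\end{lem}

\begin{proof}
Define the polynomials
\[
\psi_j(p,\lambda)=N\int_0^\lambda(1-sp_j)^{N-1}\prod_{i\neq j}(1-sp_i)^N\,ds .
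\]
They satisfy
\[
\sum_jp_j\psi_j(p,1)=1-\prod_i(1-p_i)^N,\qquad\lambda\psi_j(\lambda p,1)=\psi_j(p,\lambda).
\]
Write $f=\sum c_ax^a$ and $P=(x_1^m,\ldots,x_n^m)$. For each $a$ choose $l=l(a)$ with $a_l\geq D/n$, and put
\[
f_j=\sum_ac_ax^a\,\psi_j\big(P,x_{l(a)}^{-m}\big).
\]
Since $a_l\geq nNm$, this is a form of degree $D-m$, and $\|f_j\|\leq C$. The $l$-th entry of $x_l^{-m}P$ is $1$, so the two identities give $\sum_jx_j^m\psi_j(P,x_l^{-m})=1$. Hence $\sum_jx_j^mf_j=f$.

Now let $x$ have nonzero coordinates and $\max|x_i|=1$. Then $P\in[0,1]^n$, so $\psi_j(P,1)\geq0$. Write $x_l^{-m}=e^u$ with $u\geq0$. Some entry of $P$ equals $1$, and therefore
\[
|\psi_j(P,e^u)-\psi_j(P,1)|\leq(e^u-1)^Ne^{(n-1)Nu}\leq u^Ne^{nNu}.
\]
Also $|x^a|\leq e^{-uD/nm}$. The product of the two bounds is at most $u^Ne^{-uD/2nm}\leq C(m/D)^N$. Thus
\[
f_j(x)\geq f(x)\psi_j(P,1)-C(m/D)^N\geq-C(m/D)^NF_{D-m}(x).
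\]
Continuity and homogeneity extend this to all $x$.
\end{proof}

For the lower bound we use forms with a small parameter, as C. Scheiderer did in his work on spectrahedral shadows \cite{Sch18}.

\begin{prop}\label{lower}
Let $p\in\mathcal P_{n,2e}\setminus\Sigma_{n,2e}$. There is $c>0$ with the following property. If $d\geq e$, $k=\lfloor d/e\rfloor$ and $0<\delta\leq c/\log d$, then
\[
x_n^{2d-2ek}\,p(x_1^k-x_n^k,\ldots,x_{n-1}^k-x_n^k,\delta x_n^k)+c\,\delta^{2e}F_{2d}
\]
is not sos.
\end{prop}

\begin{proof}
Otherwise these forms are sos along a sequence of triples $(c,d,\delta)$ with $c\to0$, and so with $\delta\to0$ and $\delta\log d\to0$. Put $x_n=1$ and $x_i=1+\delta w_i/k$, and divide by $\delta^{2e}$. We obtain vectors $g(w)$ of real polynomials such that, for real $w$,
\[
|g(w)|^2\to p(w,1),\qquad|g(w)|\leq C(1+|w|)^e(1+\delta|w|/k)^d .
\]
For complex $w=a+ib$, Poisson's inequality in the upper half plane gives
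\begin{align*}
\log|g(w)|&\leq\frac1\pi\int_\R\frac{\log|g(a+sb)|}{1+s^2}\,ds\\
&\leq C+e\log(1+|w|)+C\delta|w|\log\Big(2+\frac k{\delta|w|}\Big),
\end{align*}
where we used $d\leq2ek$. The last term tends to $0$ locally uniformly.

By Montel's theorem, a subsequence of the kernels $g(w)\cdot g(w')$ converges to an entire function $G(w,w')$ bounded by $C(1+|w|)^e(1+|w'|)^e$. So $G$ is a polynomial. It is a positive semidefinite kernel on $\R^{n-1}$, and hence $G(w,w')=\sum_ih_i(w)h_i(w')$ with real polynomials $h_i$. Thus $p(w,1)=G(w,w)$ is sos, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Hilbert's theorem there is $p\in\mathcal P_{n,2e}\setminus\Sigma_{n,2e}$. The first summand in Proposition \ref{lower} is psd and has bounded norm, so the choice $\delta=c/\log d$ gives the lower bound.

For the upper bound we may take $D=2d$ large, since $\varepsilon(n,2d)\leq1$ by Notation \ref{order}(c). Let $f$ be psd with $\|f\|=1$. Apply Lemma \ref{split} with $N=\lceil4/\eta\rceil$ and with $m$ the least even integer $\geq n(M+2)$. Then $(m/D)^N\leq C\Lambda^{-N}\leq C\rho^4$. Apply Proposition \ref{room} to each psd form $f_j+C\rho^4F_{D-m}$, add the results, and use $x_j^mF_{D-m}\preceq nF_D$. It follows that $f+C\rho^4F_D$ is sos. Finally $\rho^4=L^{-4+48\eta}$, and $\eta$ can be taken arbitrarily small.
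\end{proof}

\begin{rk}
By duality, Theorem \ref{main} is also a statement about moments. Let $\mathcal L$ be nonnegative on $\Sigma_{n,2d}$, with $\mathcal L(F_{2d})=1$. Then there is a positive measure $\nu$ with $|\mathcal L(x^a)-\int x^ad\nu|\leq\varepsilon(n,2d)$ for \emph{every} monomial $x^a$ of degree $2d$.
\end{rk}

\section{Analogue of Hilbert's 1888 Theorem for power substitutions}

We turn to $(\mathcal Q_2)$, beginning with forms that have no zeros.

\begin{thm}\label{pd}
Let $f$ be an $n$-ary $2d$-ic with $f\geq\mu F_{2d}$ on $\R^n$, where $\mu>0$, and let $\gamma>0$. Then $f(x^k)$ is sos whenever
\[
\log k\geq C(n,\gamma)\,(\|f\|/\mu)^{1/4+\gamma}.
\]
For $n\geq4$ the number $1/4$ cannot be lowered, even for quartics.
\end{thm}

\begin{proof}
The form $(f-\mu F_{2d})(x^k)$ is psd and has norm at most $\|f\|$. So $f(x^k)$ is sos once $\varepsilon(n,2dk)\leq\mu/\|f\|$, and Theorem \ref{main} applies.

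For $n\geq4$ there is a positive definite quartic $p$ which is not sos, because $\Sigma_{n,4}$ is closed. The form $f=p(x_1-x_n,\ldots,x_{n-1}-x_n,\delta x_n)$ has bounded norm for $0<\delta\leq1$, and admits $\mu=c\delta^4$. By Proposition \ref{lower}, $f(x^k)$ is not sos as long as $\log 2k\leq c/\delta$.
\end{proof}

Let $\mathcal A$ be the algebra of functions on $\R^n$ spanned by the monomials $x^\alpha$ whose exponents are nonnegative rationals with odd denominators. Let $\mathcal A_m$ be its homogeneous part of degree $m$. A form $f$ is sos in $\mathcal A$ exactly when $f(x^k)$ is sos for some odd $k$. By Theorem \ref{pd}, every positive definite element of $\mathcal A_m$ is sos in $\mathcal A$.

\begin{lem}\label{dense}
For each even integer $m>0$, the space $\mathcal A_m$ is dense in the continuous even functions on the unit sphere.
\end{lem}

\begin{proof}
Suppose that a nonzero even signed measure $\nu$ annihilates $\mathcal A_m$. Let $I$ be a maximal set of indices such that $\nu$ is nonzero on the stratum where exactly the coordinates in $I$ are nonzero. Only this stratum contributes to $\int x^\alpha d\nu$ when $\alpha$ has support $I$.

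Exponents $\alpha$ with any prescribed parities of even sum are dense in the open simplex $\{\alpha\in\R^I_{>0}:|\alpha|=m\}$. Since $\nu$ is even, it follows that $\int|x|^\alpha d\nu$ vanishes on each orthant of the stratum separately, for all $\alpha$ in this simplex. In the coordinates $\log|x_i/x_{i_0}|$, with $i_0\in I$, this integral is a Laplace transform. It vanishes on an open set, so $\nu=0$ on the stratum, a contradiction.
\end{proof}

Zeros of forms will be taken in $\mathbb P^{n-1}(\R)$. We call $f$ \textit{locally sos} at $z$ if its dehomogenization is a sum of squares of formal power series at $z$. The next theorem is a counterpart, without denominators, of Scheiderer's local--global principle \cite{Sch06}.

\begin{thm}\label{lg}
Let $f\in\mathcal P_{n,2d}$ have finitely many zeros, none on a coordinate hyperplane. Then $f(x^k)$ is sos for some odd $k$ if and only if $f$ is locally sos at each zero.
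\end{thm}

\begin{proof}
For odd $k$ the map $x\mapsto x^k$ is a bijection of $\mathbb P^{n-1}(\R)$, and a local analytic isomorphism off the coordinate hyperplanes. This proves necessity, without any finiteness assumption.

Conversely, assume that $f$ is locally sos at each zero, and work in the chart $x_n=1$. Let $\mathfrak m_z$ be the maximal ideal of the ring of formal power series at $z$. We claim that for some $N$,
\begin{equation}\label{eq:stable}
\text{every element of } f+\mathfrak m_z^{2N} \text{ is sos, for each zero } z .
\end{equation}
Indeed, put $\omega=\prod_z|t-z|^2$. The real Nullstellensatz \cite[Section 4.1]{BoCR} gives an identity $\omega^{2s}+\sigma=fh$ with $\sigma$ sos. So
\[
f-\omega^{2s+2}=f\,(1-\omega^2h)+\omega^2\sigma
\]
is sos at $z$. Every element of $\omega^{2s+2}+\mathfrak m_z^{4s+5}$ is sos as well, being a quadratic form in the monomials of degree $2s+2$ in $t-z$ whose matrix is positive definite at $z$. This proves (\ref{eq:stable}).

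Take $N\equiv d \pmod 2$, let $r$ be an odd number at least as large as the number of zeros, and put $w=rN$. An odd power substitution preserves (\ref{eq:stable}), the number of zeros and the parity of $d$. So we may assume that there is an even $m$ with $4w<m\leq d-3(n-1)w$.

For $a<n$ choose a set $C_a$ of $r$ real numbers containing the $a$-th coordinates of the zeros, and put
\[
W_a=\prod_{c\in C_a}(x_a-cx_n)^N,\qquad W=(W_1,\ldots,W_{n-1})^T .
\]
The common zeros of the $W_a$ form a finite grid $Z$ containing the zeros of $f$. At each point of $Z$ the form $f-|W|^2F_{2d-2w}$ is locally sos, by (\ref{eq:stable}) or because it is positive there. The Chinese remainder theorem gives a sum of squares $G=\sum g_i^2$ with
\[
f-|W|^2F_{2d-2w}\equiv F_m^2G\pmod{(W_1,\ldots,W_{n-1})^3}
\]
in the chart. Reducing modulo the $W_a^3$, we may take $\deg g_i\leq3(n-1)w$, and we homogenize the $g_i$ to degree $d-m$. Division by the monic univariate polynomials $W_a$ does not raise degrees. Hence
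\[
f-F_m^2G=W^THW,
\]
where $H$ is a symmetric matrix of forms of degree $2d-2w$ which equals $F_{2d-2w}I$ on $Z$.

Let $p$ be an even continuous function, homogeneous of degree $m-4w$, and let $\lambda\geq0$. Put $u=F_m-|W|^4p$. Then $f-u^2G=W^TH_{p,\lambda}W$, where
\[
H_{p,\lambda}=H+G|W|^2p\,(F_m+u)I+\lambda F_{2d-4w}\big(|W|^2I-WW^T\big).
\]
Choose a continuous $\chi:\mathbb P^{n-1}(\R)\to[0,1]$ which equals $1$ near $Z$ and is supported where $H$ is positive definite. Take $p=(1-\chi)F_m/|W|^4$, so that $u=\chi F_m$. On the support of $\chi$ the matrix $H_{p,0}$ is positive definite, and elsewhere $W^TH_{p,0}W=f>0$. So at every point $H_{p,0}$ is positive definite on the kernel of $|W|^2I-WW^T$. By compactness, as in Finsler's lemma, $H_{p,\lambda}$ is positive definite on the sphere for large $\lambda$. By Lemma \ref{dense} this remains true for some $p\in\mathcal A_{m-4w}$.

For small $\delta>0$ the matrix $H_{p,\lambda}-\delta F_{2d-2w}I$ has a continuous square root. Since $d-w$ is even, Lemma \ref{dense} gives a matrix $R$ with entries in $\mathcal A_{d-w}$ such that
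\[
H_{p,\lambda}=R^TR+\delta F_{2d-2w}I+E,\qquad|E_{ab}|<\tfrac\delta nF_{2d-2w}\ \text{ on the sphere}.
\]
By Theorem \ref{pd}, $E_{ab}\preceq\frac\delta nF_{2d-2w}$ in $\mathcal A$. Since $2W_aW_b\preceq W_a^2+W_b^2$, we get $W^TEW\preceq\delta F_{2d-2w}|W|^2$. Therefore
\[
f=u^2G+|RW|^2+\big(\delta F_{2d-2w}|W|^2+W^TEW\big)
\]
is sos in $\mathcal A$.
\end{proof}

To apply Theorem \ref{lg} we need two known results. J. Bochnak and J.-J. Risler \cite{BR} proved that a nonnegative analytic germ in two variables is sos. By the splitting lemma, it follows that
\begin{equation}\label{eq:corank}
\text{a psd form is locally sos wherever its affine Hessian has corank at most } 2.
\end{equation}
Choi, Lam and Reznick \cite{CLR} proved that a psd quaternary quartic with infinitely many zeros is sos.

\begin{thm}\label{chart}
The following are equivalent.
\begin{enumerate}
\item[(i)] For every $f\in\mathcal P_{n,2d}$ there is a nonempty Zariski open set of matrices $A\in GL_n(\R)$ for which $f(Ax^k)$ is sos for some odd $k$.
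\item[(ii)] $n\leq3$, or $d=1$, or $(n,2d)=(4,4)$.
\end{enumerate}
\end{thm}

\begin{proof}
A general $A$ moves any given finite set off the coordinate hyperplanes.

Assume (ii). The cases $n=2$ and $d=1$ are Hilbert's. A nonzero psd ternary form is a square times a squarefree psd form. The zeros of the latter are singular points of a reduced curve, so there are finitely many, and (\ref{eq:corank}) and Theorem \ref{lg} apply. Next let $f\in\mathcal P_{4,4}\setminus\Sigma_{4,4}$, so that $f$ has finitely many zeros. If the Hessian vanished at one of them, so would the cubic terms. Then $f$ would be a ternary quartic, and hence sos. So (\ref{eq:corank}) and Theorem \ref{lg} apply again.

If (ii) fails, Hilbert's theorem gives a psd form $p(x_1,\ldots,x_{n-1})$ of degree $2d$ which is not sos. Regard $p$ as an $n$-ary form. It is not locally sos at $(0,\ldots,0,1)$, as one sees from the terms of lowest degree. So (i) fails, by the necessity part of Theorem \ref{lg}.
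\end{proof}

We finish with symmetric quartics, for which the substitution should respect the symmetry. The form
\[
L_n=m(n-m)\sum_{i<j}(x_i-x_j)^4-\Big(\sum_{i<j}(x_i-x_j)^2\Big)^2,\qquad m=\lfloor n/2\rfloor,
\]
is psd. It is sos for even $n$, and not sos for odd $n\geq5$ \cite{GKR}.

\begin{thm}\label{sym}
Let $n\geq4$, and consider the substitutions $x_i\mapsto x_i^k+\lambda F_k$ with $\lambda\in\R$. If $n$ is even and $f$ is a symmetric psd $n$-ary quartic, then for all but finitely many $\lambda$ there is an odd $k$ for which $f$ becomes sos. If $n$ is odd, then $L_n$ becomes sos for no $\lambda$ and no $k$.
\end{thm}

\begin{proof}
The form $L_n$ depends only on the differences $x_i-x_j$, so $\lambda$ does not affect it. For odd $n$ it is not locally sos at $\mathbf 1=(1,\ldots,1)$, where $x\mapsto x^k$ is a local isomorphism. This proves the second claim.

Let $n$ be even, and assume that $f$ is not sos. Let $\mu$ be the mean of the $x_i$, and put $V_j=\sum_i(x_i-\mu)^j$. Then
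\[
f=a_1V_4+a_2V_2^2+a_3\mu V_3+a_4\mu^2V_2+a_5\mu^4 .
\]

First, $(a_4,a_5)\neq(0,0)$. Otherwise $a_3=0$, because $f$ is psd, and $f$ is a linear combination of $L_n$ and $Q=\sum(x_i-x_j)^2(x_k-x_l)^2$, the sum being over distinct indices. Of these two forms, only $Q$ vanishes at $(1,0,\ldots,0)$, and only $L_n$ vanishes at a $0/1$ point with $n/2$ ones. So both coefficients are nonnegative, and $f$ would be sos.

Let $z\neq\mathbf 1$ be a zero of $f$. Write $f=\Phi(F_1,\ldots,F_4)$, let $\Phi_1,\ldots,\Phi_4$ be the values at $z$ of the partial derivatives of $\Phi$, and put $P(t)=\sum_j\Phi_jt^j$. Then $P'(z_i)=0$ for all $i$.

We claim that $P\neq0$. Otherwise $a_1=0$ and $a_3\mu(z)=0$. If $a_3=0$, then $f$ is a copositive binary quadratic form in $V_2$ and $\mu^2$, hence sos. If $a_3\neq0$, then $\mu(z)=0$, so $a_2=0$ and $f$ changes sign across $\mu=0$. Both are impossible. In particular, $z$ has at most three distinct coordinates.

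Suppose that it has three. Move three distinct coordinates along the circle on which their sum and their sum of squares are constant. There $f$ is an affine function of their product, and this product has nonzero derivative at $z$. So $f$ vanishes on the circle. This produces zeros with four distinct coordinates, which is impossible.

Thus $z$ has exactly two distinct coordinates $\alpha,\beta$, and all zeros lie on finitely many lines through $\mathbf 1$. If $f$ vanished on such a line, we would have $a_4=a_5=0$. So the zeros are finite in number.

If $\mathbf 1$ is a zero, then $a_5=0<a_4$ and the Hessian there is nondegenerate. For $z$ as above, let $U_\alpha$ be the space of vectors with sum zero supported where $z_i=\alpha$, and define $U_\beta$ likewise. For $v\in U_\alpha\oplus U_\beta$,
\[
f(z+v)=\sum_i\big(P(z_i+v_i)-P(z_i)\big)+O(|v|^4).
\]
As $P'$ is nonzero of degree at most $3$, we may assume $P''(\beta)\neq0$. If $P''(\alpha)=0$, then $P'''(\alpha)\neq0$. Since $f$ is psd, $\sum v_i^3$ must then vanish on $U_\alpha$, which forces $\dim U_\alpha\leq1$. In every case the Hessian has rank at least $n-3$, so $f$ is locally sos at $z$ by (\ref{eq:corank}).

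Finally, a vector with exactly two distinct coordinates and mean zero has no zero coordinate. Hence, for all but finitely many $\lambda$, the zeros of $f(x+\lambda F_1\mathbf 1)$ avoid the coordinate hyperplanes. Theorem \ref{lg} completes the proof.
\end{proof}

\end{document}
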